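\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb,bm}
\allowdisplaybreaks

\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\tn}[1]{|||#1|||}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Error Analysis of the Long-Time Velocity and Pressure Statistics of POD Reduced Order Models of the Randomly Perturbed Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reduced order models built from a proper orthogonal decomposition (POD) are used to predict long-time statistics of unsteady flows, such as the mean drag and the fluctuations of the lift. Their error bounds, however, describe how the training trajectory is reproduced, with constants that grow exponentially in time. We prove an error bound that holds for all times, whether or not the flow is chaotic. The setting is the two-dimensional Navier-Stokes system with no-slip walls, any viscosity, any steady body force, and a random perturbation that may be arbitrarily weak and confined to an arbitrarily small subdomain. For all but countably many amplitudes of the perturbation, the Galerkin model with supremizer pressure recovery reproduces the velocity statistics and the mean pressure up to a constant times the POD truncation error. With time derivatives among the snapshots, the same holds for the fluctuations of pressure, lift and drag. The constant is independent of time, of the mesh size and of the number of modes. No closure, data assimilation or hypothesis on the dynamics is used. The key step shows, by unique continuation, that a space which approximates the snapshots must also approximate the linearized dynamics in every direction.
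\end{abstract}

\section{Introduction}
Throughout, $\Omega\subset\mathbb{R}^2$ is a bounded connected Lipschitz domain with boundary $\Gamma$. The velocity $u$ and pressure $p$ obey the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\begin{aligned}
&u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0\quad\text{in }\Omega\times(0,\infty),\\
&u=0\quad\text{on }\Gamma\times(0,\infty),\qquad u(0)=u_0,
\end{aligned}
\end{equation}
with viscosity $\nu>0$ and body force $f$.

A reduced order model (ROM) based on the proper orthogonal decomposition (POD) projects \eqref{nse} onto $r$ modes extracted from a full order simulation. The modes are discretely divergence free, so the pressure is recovered afterwards. Such a model is meant to be run long after the data end and to return statistics: a mean drag, the variance of a lift, a time correlation \cite{FMPT18,HLB96}. The standard error analysis does not cover this use. The velocity bounds of \cite{KV02,S14} and the pressure bound of Kean and Schneier \cite{KS20} concern the trajectory that supplied the snapshots, on the interval $[0,T]$ where they were taken, and they contain a Gronwall factor $e^{CT}$.

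There are two obstacles to a long-time bound. In a chaotic flow nearby trajectories separate, so that only their laws can be compared. More seriously, a POD basis is fitted to the states that the flow visits, and it need not contain the directions that make these states attracting. The Galerkin model may then drift away from them, even if it represents every snapshot exactly \cite{NAMTT03,R00}.

We show that the POD truncation error does control the statistics once the flow is exposed to some noise. The force is an arbitrary steady field plus a bounded random perturbation of amplitude $\eps$, acting in an open set $\Omega_0\subset\Omega$. Both $\eps$ and $\Omega_0$ may be as small as we please. For every $\nu>0$ and all but countably many $\eps$ we prove the following.

(1) Almost every trajectory settles into one of finitely many statistically steady regimes.

(2) In each regime, the full order velocity $u_h$ and the ROM velocity $u_r$ can be realized on one probability space, each with its correct law, so that
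\begin{equation}\label{intro}
\sup_{t\ge0}\ \E\Big(\int_t^{t+1}\|\nabla(u_h-u_r)\|^2\,ds\Big)^{1/2}\le C\Big(\sum_{i>r}\lambda_i\|\nabla\varphi_i\|^2\Big)^{1/2}.
\end{equation}
Here $(\lambda_i,\varphi_i)$ are the POD eigenpairs, and $C$ is independent of $h$ and $r$. If time derivatives are included in the snapshots, a bound of the same form holds for the pressure recovered with supremizers (Theorem \ref{thm:main}).

(3) The infinite time averages of the two models, including those of pressure, lift and drag, differ by at most a constant times the truncation errors (Corollary \ref{cor:avg}). A basis computed from a finite record adds only a sampling error (Proposition \ref{prop:record}).

The right side of \eqref{intro} is the quantity that appears in the finite-time theory, and it appears to the first power. The second obstacle is removed by Theorem \ref{thm:complete}. Unique continuation spreads the noise over all divergence free directions, so any space with a small truncation error approximates the whole solution operator and its derivative. The ROM then inherits the mixing mechanism of the NSE. The analysis is two-dimensional and continuous in time. Its constants come from compactness arguments and depend on $\nu$ and on the noise, and nothing is claimed for $\eps=0$.

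Section \ref{sec:prelim} fixes notation and collects estimates valid in every Galerkin space. Sections \ref{sec:pod} and \ref{sec:pressure} describe the ROM and the pressure recovery. Section \ref{sec:stab} proves statistical stability, Section \ref{sec:error} contains the error analysis, and Section \ref{sec:concl} lists open questions.

\subsection{Related Work}
Velocity bounds for POD-ROMs of fluids go back to \cite{KV02} and were sharpened in \cite{KRSSI21,S14}. Supremizers were developed in \cite{BMQR15,RV07}. The associated pressure recovery was analyzed in \cite{KS20}, and with constants free of inverse powers of $\nu$ in \cite{GJKN23,NR21}; derivative snapshots are used in \cite{GJKN23}. These are all finite-time results; see the survey \cite{BI24}. Long-time accuracy is known for ROMs that are continually nudged toward observations of the flow \cite{ZRSI19}. Time-averaged energy transfer between modes is studied in \cite{BIKL19}, and corrections to the long-time behavior are proposed in \cite{FMPT18,SK04}. We know of no earlier bound for the statistics of the uncorrected POD-Galerkin model.

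The closest result on long-time statistics is due to Glatt-Holtz and Mondaini \cite{GM23}. They treat a fully discrete Fourier-Galerkin scheme on the torus, with white noise acting on all sufficiently low modes, and obtain a rate whose exponent depends on the viscosity and the noise. From them we take the idea of proving contraction for the approximate system, so that the consistency error is needed only along the reference flow. A Fourier basis is known in advance to be complete, whereas a POD basis is not.

Mixing for the NSE with localized noise was proved by Shirikyan \cite{Sh15} under a global controllability hypothesis; see also \cite{LXZ26}. The local coupling in Section \ref{sec:stab}, which converts a stabilizing control into a change of the noise, follows \cite{KNS20,Sh15}, and the truncated distance comes from \cite{HM08,HMS11}. In finite dimensions, finiteness and generic stability of the regimes of a system with bounded noise are proved in \cite{A00,ZH07}. For linear flows, the link between POD modes and controllability is classical \cite{FI01}.

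\section{Notation and Preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2=L^2(\Omega)$. Let $X=H_0^1(\Omega)^2$ with norm $\|\nabla\cdot\|$, let $Q=L_0^2(\Omega)$ and $V=\{v\in X:\nabla\cdot v=0\}$, and let $H$ be the closure of $V$ in $L^2$. For a time interval $I$, set
\[
\|v\|_I^2=\int_I\|v\|^2dt,\qquad \tn{v}_I^2=\sup_I\|v\|^2+\|\nabla v\|_I^2 .
\]
Let $b^*(u,v,z)=\frac12(u\cdot\nabla v,z)-\frac12(u\cdot\nabla z,v)$. The inequalities of H\"older and Young, and Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\|\nabla v\|$, give
\begin{align}
|b^*(u,v,z)|&\le\|u\|_{L^4}\big(\|\nabla v\|\|z\|_{L^4}+\|v\|_{L^4}\|\nabla z\|\big)\le C\|\nabla u\|\|\nabla v\|\|\nabla z\|,\label{b1}\\
\int_I|b^*(u,v,z)|\,dt&\le C\,\tn{u}_I\,\tn{v}_I\,\tn{z}_I,\label{b2}\\
|b^*(v,w,v)|&\le\tfrac{\nu}{4}\|\nabla v\|^2+C(1+\|w\|^2)\|\nabla w\|^2\|v\|^2.\label{b3}
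\end{align}

The finite element spaces $X_h\subset X$ and $Q_h\subset Q$ are assumed to approximate every element of $X$ and $Q$ as $h\to0$, and to satisfy the inf-sup condition with a constant $\beta>0$ independent of $h$. Taylor-Hood elements on a polygon are an example. Let $V_h=\{v\in X_h:(\nabla\cdot v,q)=0\ \forall q\in Q_h\}$. We include exact snapshots by allowing $h=0$, with $X_0=X$, $Q_0=Q$ and $V_0=V$.

\begin{assumption}\label{ass}
Let $\bar f\in L^4(\Omega)^2$, and let $\Omega_0\subset\Omega$ be open and nonempty. Let $\{g_j\}$ be an orthonormal basis of $\cG=H_0^1(0,1;H_0^1(\Omega_0)^2)$, and let $a_j>0$ with $\sum a_j^2\le1$. The force is
\[
f(t)=\bar f+\eta_k(t-k+1)\quad\text{for }k-1\le t\le k,\qquad \eta_k=\eps\sum_{j\ge1}a_j\xi_{jk}\,g_j ,
\]
where $0<\eps<1$. The $\xi_{jk}$ are independent, with a common density that is Lipschitz on $\mathbb{R}$ and has support $[-1,1]$.
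\end{assumption}

The law $\ell$ of $\eta_k$ has the compact support $\cN_\eps=\{\sum x_jg_j:|x_j|\le\eps a_j\}$. For $\bet=(\eta_1,\dots,\eta_n)$ put $|\bet|=\sum\|\eta_k\|_{\cG}$. Constants $C$ may depend on $\Omega$, $\nu$, the data in Assumption \ref{ass} and the finite element family. They never depend on $h$, on the reduced spaces, or on time.

Call $W\subset X$ \emph{admissible} if it is a finite-dimensional subspace or $W=V$. Let $P_W$ be the $L^2$ projection onto the $L^2$ closure of $W$. The Galerkin system
\begin{equation}\label{gal}
(w_t,v)+\nu(\nabla w,\nabla v)+b^*(w,w,v)=(f,v)\quad\forall v\in W,\qquad w(0)=P_Wu_0,
\end{equation}
has a unique global solution with values in $W$. For $W=V$ it is the weak solution of \eqref{nse} \cite{T77}. We write $F_W(u_0,\eta_1)=w(1)$, $F_W^n(u_0,\bet)=w(n)$ and $F=F_V$.

The energy inequality gives $\|F_W(u,\eta)\|^2\le c_1\|u\|^2+c_2$ for $\|\eta\|_{\cG}\le2$, with $c_1<1$ and $c_2$ independent of $W$. Fix $R$ with $c_1R^2+c_2<R^2$, and let
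\[
\cB=\{(u,\eta)\in L^2\times\cG:\ \|u\|\le R+1,\ \|\eta\|_{\cG}\le2\}.
\]
A general Galerkin space has no elliptic regularity theory, so we obtain smoothing from Ladyzhenskaya's time-differentiated estimate \cite{L69}.

\begin{lemma}\label{lem:apriori}
If $\|u_0\|\le R+1$ and $\|\eta_k\|_{\cG}\le2$ for all $k$, then for every admissible $W$ and $t>0$,
\[
\tn{w}_{(t,t+1)}\le C,\qquad \|\nabla w(t)\|+\tn{w_t}_{(t,t+1)}\le C\max\{1,1/t\}.
\]
\end{lemma}
\begin{proof}
The first bound is the energy inequality. For the second we may take $W$ finite-dimensional, since the case $W=V$ is a limit of such cases. As $\|w(k)\|\le R+1$ at all integer times, it suffices to work on $(0,3)$. Test \eqref{gal} and its time derivative with $w_t$. By \eqref{b1} and \eqref{b3},
\begin{align*}
\|w_t\|^2+\nu\tfrac{d}{dt}\|\nabla w\|^2&\le C+C\|\nabla w\|^{3/2}\|w_t\|^{1/2}\|\nabla w_t\|^{1/2}+C\|\nabla w\|\|\nabla w_t\|,\\
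\tfrac{d}{dt}\|w_t\|^2+\nu\|\nabla w_t\|^2&\le C\|\nabla w\|^2\|w_t\|^2+C\|f_t\|^2 .
\end{align*}
Multiply these by $2t$ and $t^2$, add, and use Young's inequality. With $\Upsilon=t^2\|w_t\|^2+2\nu t\|\nabla w\|^2$ we find
\[
\Upsilon'+\tfrac\nu2t^2\|\nabla w_t\|^2\le C\|\nabla w\|^2(1+\Upsilon)+C(1+\|f_t\|^2).
\]
Since $\Upsilon(0)=0$, Gronwall's inequality completes the proof.
\end{proof}

Hence there is $R_1$ such that every $F_W$ maps $\cK\times\cN_1$ into
\[
\cK=\{u\in X:\ \|u\|\le R,\ \|\nabla u\|\le R_1\}.
\]
We give $\cK$ the $L^2$ metric, in which it is compact. Every solution lies in $\cK$ at all large integer times.

\begin{lemma}\label{lem:linear}
Let $I=(t_0,t_1)$ and $\tn{w_1}_I,\tn{w_2}_I\le M$. Suppose that $y:I\to W$ has finite norm $\tn{y}_I$ and solves
\begin{equation}\label{lin}
(y_t,v)+\nu(\nabla y,\nabla v)+b^*(w_1,y,v)+b^*(y,w_2,v)=G(v)\quad\forall v\in W,
\end{equation}
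where $\int_I|G(y)|\,dt\le K\tn{y}_I$. If $W=V$, suppose also that $y_t\in L^2(I;V')$. Then $\tn{y}_I\le C_M(\|y(t_0)\|+K)$.
\end{lemma}
\begin{proof}
Take $v=y$. The term with $w_1$ vanishes, and \eqref{b3} and Gronwall's inequality give $\tn{y}_I^2\le C_M(\|y(t_0)\|^2+K\tn{y}_I)$.
\end{proof}

The condition on $y_t$ holds in all applications below, because $b^*(u,v,z)=-(u\cdot\nabla z,v)$ for $u\in V$.

\begin{lemma}\label{lem:smooth}
Two solutions $w,w'$ of \eqref{gal}, with data as in Lemma \ref{lem:apriori}, satisfy
\begin{equation}\label{lip}
\tn{w-w'}_{(0,n)}\le C_n\big(\|P_W(u_0-u_0')\|+|\bet-\bet'|\big).
\end{equation}
On $\cB$ the map $(u_0,\eta)\mapsto w$ is differentiable for the norm $\tn{\cdot}_{(0,1)}$. Its derivative is bounded and Lipschitz, uniformly in $W$. The derivative in the direction $(v,g)$ is the solution $y$ of \eqref{lin} with $w_1=w_2=w$, $G=(g,\cdot)$ and $y(0)=P_Wv$.
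\end{lemma}
\begin{proof}
The difference $d=w'-w$ solves \eqref{lin} with $w_1=w'$, $w_2=w$ and $G=(f'-f,\cdot)$. If $(v,g)$ is the difference of the data, then $d-y$ solves \eqref{lin} with $w_1=w_2=w$ and $G=-b^*(d,d,\cdot)$. If $y,y'$ are the linearizations at $w,w'$ in a common direction, then $y'-y$ solves the same equation with $G=-b^*(d,y',\cdot)-b^*(y',d,\cdot)$. Apply Lemma \ref{lem:linear} and \eqref{b2} in each case.
\end{proof}

We measure the distance from \eqref{gal} to the NSE by
\[
\cE(W)=\sup_{\cB}\|F_W-F\| .
\]
By Lemma \ref{lem:smooth}, difference quotients with step $s\le1$ give $\|DF_W-DF\|\le2\cE(W)/s+Cs$ on $\cK\times\cN_1$. Together with \eqref{lip}, this shows that if $\cE(W)\le1$, then
\begin{equation}\label{C1}
\sup_{\cK\times\cN_1}\|DF_W-DF\|\le C\,\cE(W)^{1/2},\qquad \sup_{\cK\times\cN_1^n}\|F_W^n-F^n\|\le C_n\,\cE(W).
\end{equation}

We write $W_n\to V$ if (i) every $v\in V$ is the limit in $X$ of a sequence $v_n\in W_n$, and (ii) all weak limit points in $X$ of bounded sequences $v_n\in W_n$ lie in $V$. The assumptions on $X_h$ and $Q_h$ imply $V_{h_n}\to V$ whenever $h_n\to0$.

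\begin{lemma}\label{lem:conv}
Let $W_n\to V$, and let $(u_n,\eta_n)\in\cB$ converge weakly to $(u_0,\eta)$. The corresponding solutions $w_n$ of \eqref{gal} in $W_n$ converge in $C([\frac12,1];L^2)\cap L^2(\frac12,1;X)$ to the NSE solution $u$ with data $(u_0,\eta)$. Moreover $\cE(W_n)\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:apriori}, $w_n$ is bounded in $\tn{\cdot}_{(0,1)}$ and in $H^1(s,1;X)$ for each $s>0$. A subsequence converges weakly in $L^2(0,1;X)$ and strongly in each $C([s,1];L^4)$. By (ii), the limit takes values in $V$. Given $v\in V$, test the time-integrated form of \eqref{gal} with the $v_n$ of (i). The nonlinear term converges on $(s,t)$, and on $(0,s)$ it is at most $C\int_0^s\|\nabla w_n\|^{3/2}dt\le Cs^{1/4}$. So the limit is the unique weak solution $u$, and the whole sequence converges. The energy equality on $[\frac12,1]$ gives convergence of the norms in $L^2(\frac12,1;X)$, hence strong convergence there.

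For the last claim, choose points of $\cB$ that nearly attain $\cE(W_n)$ and pass to weakly convergent subsequences. Then apply the first claim to $W_n$ and to the constant sequence $V$.
\end{proof}

The next lemma contains the finite-time comparisons that we need.

\begin{lemma}\label{lem:finite}
Let $W\subset\widetilde W$ be admissible. Let $u$ solve \eqref{gal} in $\widetilde W$ with force $f$ and data as in Lemma \ref{lem:apriori}, and put $\theta=u-P_Wu$.

{\rm(a)} Let $I=(t_0,t_0+T)$ with $t_0\ge1$. If $\tilde w$ solves \eqref{gal} in $W$ on $I$, with force $f$ and $\tilde w(t_0)=P_Wu(t_0)$, then $\tn{P_Wu-\tilde w}_I\le C_T\|\nabla\theta\|_I$.

{\rm(b)} Let $w$ solve \eqref{gal} in $W$ with force $f'$ and data as in Lemma \ref{lem:apriori}, and put $y=P_Wu-w$. For $t_0\ge1$ and $I=(t_0,t_0+2)$,
\[
\tn{y_t}_{(t_0+1,t_0+2)}\le C\big(\tn{y}_I+\|\nabla\theta\|_I+\|\nabla\theta_t\|_I+\|f-f'\|_{H^1(I;L^2)}\big).
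\]
\end{lemma}
\begin{proof}
(a) Let $K=\|\nabla\theta\|_I$. The energy bounds give $\tn{P_Wu}_I+\tn{\tilde w}_I\le C_T+K$, so we may assume $K\le1$. The function $y=P_Wu-\tilde w$ vanishes at $t_0$ and solves \eqref{lin} with $w_1=\tilde w$, $w_2=P_Wu$ and
\[
G(v)=-\nu(\nabla\theta,\nabla v)-b^*(u,\theta,v)-b^*(\theta,u,v)+b^*(\theta,\theta,v).
\]
Since $\|\nabla u\|\le C$ on $I$, the first three terms contribute at most $CK\tn{y}_I$ to $\int_I|G(y)|\,dt$. So does the last, by \eqref{b1} and $\|\theta\|^2_{L^4(I\times\Omega)}\le CK\sup_I\|\theta\|\le CK$. Now apply Lemma \ref{lem:linear}.

(b) With $e=u-w=y+\theta$ we have, for $v\in W$,
\begin{equation}\label{erreq}
(y_t,v)+\nu(\nabla e,\nabla v)+b^*(w,e,v)+b^*(e,u,v)=(f-f',v).
\end{equation}
Differentiating in time shows that $(t-t_0)y_t$ solves \eqref{lin} with $w_1=w$, $w_2=u$ and
\begin{align*}
G(v)=(y_t,v)+(t-t_0)\big[&(f_t-f'_t,v)-\nu(\nabla\theta_t,\nabla v)-b^*(w,\theta_t,v)-b^*(\theta_t,u,v)\\
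&-b^*(w_t,e,v)-b^*(e,u_t,v)\big].
\end{align*}
On $I$ we have $\|\nabla u\|+\|\nabla w\|\le C$. Hence \eqref{erreq} gives $|(y_t,v)|\le C(\|\nabla e\|+\|f-f'\|)\|\nabla v\|$, and the terms with $\theta_t$ are at most $C\|\nabla\theta_t\|\|\nabla v\|$. By \eqref{b2} and Lemma \ref{lem:apriori}, the last two terms have integral at most $C\tn{e}_I\tn{v}_I$. Finally, $\tn{e}_I\le\tn{y}_I+C(\|\nabla\theta\|_I+\|\nabla\theta_t\|_I)$. Lemma \ref{lem:linear} gives the claim.
\end{proof}

Taking $W=\widetilde W$ in (b) extends \eqref{lip} to the time derivative:
\begin{equation}\label{lipt}
\tn{w_t-w_t'}_{(2,n)}\le C_n\big(\|u_0-u_0'\|+|\bet-\bet'|\big),\qquad n\ge3.
\end{equation}

\section{Proper Orthogonal Decomposition Preliminaries}\label{sec:pod}
The full order model (FOM) seeks $u_h(t)\in V_h$ and $p_h(t)\in Q_h$ such that
\begin{equation}\label{fom}
(\partial_tu_h,v)+\nu(\nabla u_h,\nabla v)+b^*(u_h,u_h,v)-(p_h,\nabla\cdot v)=(f,v)\quad\forall v\in X_h .
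\end{equation}
Thus $u_h$ solves \eqref{gal} with $W=V_h$. We denote by $\langle\cdot\rangle$ the mean in a statistically steady regime of the FOM. It is defined in \eqref{mean} below, and it equals the infinite time average along almost every trajectory in that regime. Finite records are treated in Proposition \ref{prop:record}.

Let $\gamma=0$ for standard snapshots, and $\gamma=1$ if time derivatives are included. The velocity and pressure correlation operators on $L^2$ are
\[
v\mapsto\big\langle(u_h,v)u_h+\gamma(\partial_tu_h,v)\partial_tu_h\big\rangle,\qquad q\mapsto\big\langle(p_h,q)p_h\big\rangle .
\]
Let $\lambda_i$ and $\sigma_i$ be their positive eigenvalues in decreasing order, with orthonormal eigenfunctions $\varphi_i\in V_h$ and $\psi_i\in Q_h$. The POD spaces are $X_r=\operatorname{span}\{\varphi_i\}_{i\le r}$ and $Q_m=\operatorname{span}\{\psi_i\}_{i\le m}$.

Our results hold for \emph{arbitrary} finite-dimensional spaces $X_r\subset V_h$ and $Q_m\subset Q_h$. With $P_r$ and $\chi_m$ the $L^2$ projections onto them, their truncation errors are
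\begin{equation}\label{tails}
\begin{aligned}
\Lambda_\gamma^2&=\big\langle\|\nabla(u_h-P_ru_h)\|^2+\gamma\|\nabla\partial_t(u_h-P_ru_h)\|^2\big\rangle,\\
\Sigma^2&=\big\langle\|p_h-\chi_mp_h\|^2\big\rangle .
\end{aligned}
\end{equation}
Note that $\Lambda_0\le\Lambda_1$. For the POD spaces, the coefficients of different modes are orthogonal with respect to the mean, which gives the identities of Singler \cite{S14}:
\begin{equation}\label{singler}
\Lambda_\gamma^2=\sum_{i>r}\lambda_i\|\nabla\varphi_i\|^2,\qquad\Sigma^2=\sum_{i>m}\sigma_i .
\end{equation}

The ROM is \eqref{gal} with $W=X_r$:
\begin{equation}\label{rom}
(\partial_tu_r,\varphi)+\nu(\nabla u_r,\nabla\varphi)+b^*(u_r,u_r,\varphi)=(f',\varphi)\quad\forall\varphi\in X_r .
\end{equation}
The force $f'$ also satisfies Assumption \ref{ass}, but it need not be the same realization as $f$.

\section{Pressure Recovery Formulation}\label{sec:pressure}
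We use the momentum equation recovery studied in \cite{KS20}. The supremizer $s_\psi\in X_h$ of $\psi\in Q_m$ is defined by $(\nabla s_\psi,\nabla v)=(\psi,\nabla\cdot v)$ for all $v\in X_h$. Let $S_m=\{s_\psi:\psi\in Q_m\}$. This space is orthogonal to $V_h$ in $X$, and
\begin{equation}\label{infsup}
\sup_{\zeta\in S_m\setminus\{0\}}\frac{(\psi,\nabla\cdot\zeta)}{\|\nabla\zeta\|}=\|\nabla s_\psi\|\ge\beta\|\psi\|\qquad\forall\psi\in Q_m .
\end{equation}
The recovered pressure $p_m(t)\in Q_m$ is the unique solution of
\begin{equation}\label{mer}
(p_m,\nabla\cdot\zeta)=(\partial_tu_r,\zeta)+b^*(u_r,u_r,\zeta)-(f',\zeta)\quad\forall\zeta\in S_m .
\end{equation}

\begin{lemma}\label{lem:pressure}
Let $u_h$ and $u_r$ have initial data in $\cK$, let $t\ge1$, and put $e=u_h-u_r$. Each of $p_h$ and $p_m$ is a bounded Lipschitz function of the corresponding triple $(u,\partial_tu,f)\in X\times L^2\times L^2$, with bounds $C$. Moreover, there is a time-independent linear map $L:L^2\to Q_m$ with $\|L\|\le C$ such that
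\[
\|p_h-p_m-Le_t\|\le C\big(\|p_h-\chi_mp_h\|+\|\nabla e\|+\|f-f'\|\big).
\]
\end{lemma}
\begin{proof}
The first claim follows from the inf-sup conditions, \eqref{b1} and Lemma \ref{lem:apriori}. For $\zeta\in S_m$, subtracting \eqref{mer} from \eqref{fom} gives
\begin{align*}
(\chi_mp_h-p_m,\nabla\cdot\zeta)={}&(e_t,\zeta)+b^*(e,u_h,\zeta)+b^*(u_r,e,\zeta)\\
&-(f-f',\zeta)-(p_h-\chi_mp_h,\nabla\cdot\zeta).
\end{align*}
Define $L$ by $(Lv,\nabla\cdot\zeta)=(v,\zeta)$ for $\zeta\in S_m$, and use \eqref{infsup} and \eqref{b1}.
\end{proof}

\section{Stability Analysis}\label{sec:stab}
We now show that every Galerkin system with small $\cE(W)$ has the same regimes as the NSE, and that it mixes in each of them at a rate independent of $W$.

\subsection{Unique Continuation and Feedback}
Let $u$ be the NSE solution with data in $\cK\times\cN_1$. For $g\in\cG$, let $y_g$ be its derivative in the direction $(0,g)$, as in Lemma \ref{lem:smooth}. On $(\frac12,1)$ the adjoint equation is
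\begin{equation}\label{adj}
-(z_t,v)+\nu(\nabla z,\nabla v)+b^*(u,v,z)+b^*(v,u,z)=\phi(v)\quad\forall v\in V .
\end{equation}
For $z(1)\in H$ and $\phi\in L^2(\frac12,1;V')$ it has a unique solution in $L^2(\frac12,1;V)\cap H^1(\frac12,1;V')$. If $g$ vanishes for $t\le\frac12$, then
\begin{equation}\label{dual}
\int_{1/2}^1(g,z)\,dt=(y_g(1),z(1))+\int_{1/2}^1\phi(y_g)\,dt .
\end{equation}

Results like the next one go back to Fabre and Lebeau \cite{FL96}. We include a proof for the form needed here, combining a parabolic and an elliptic Carleman estimate as in \cite{BIY16}.

\begin{lemma}\label{lem:uc}
Let $z$ solve \eqref{adj} with $\phi=0$ on an open interval $I\subset(\frac12,1)$. If $z=0$ on $I\times\Omega_0$, then $z=0$ on $I\times\Omega$.
\end{lemma}
\begin{proof}
We first check that $u$ and $\nabla u$ are locally bounded. By Lemma \ref{lem:apriori}, $f-u_t-u\cdot\nabla u$ is bounded in $L^{3/2}$ for $t\ge\frac14$. Interior estimates for the steady Stokes system then bound $u(t)$ in $W^{2,3/2}_{\rm loc}\subset W^{1,6}_{\rm loc}\subset L^\infty_{\rm loc}$. So $\curl u$ solves a heat equation whose source is the curl of a field in $L^\infty_tL^4_{\rm loc}$. It is therefore locally H\"older continuous, and $\Delta u=\nabla^\perp\curl u$ shows that $\nabla u$ is locally bounded.

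The function $\omega=\curl z$ satisfies $\omega_t+\nu\Delta\omega=\curl\big(\sum_jz_j\nabla u_j-u\cdot\nabla z\big)$ and $\Delta z=\nabla^\perp\omega$. Second derivatives of $u$ cancel in $\curl(z_j\nabla u_j)$. Two applications of interior regularity give, locally, $z\in L^2_tH^2$ and $\omega\in L^2_tH^2\cap H^1_tL^2$, with
\begin{equation}\label{ineqs}
|\omega_t+\nu\Delta\omega|+|\Delta z|\le C(|\nabla\omega|+|\nabla z|).
\end{equation}

Let $B_0\Subset B_1\Subset B_2\Subset\Omega$ be discs with center $x_0$, and suppose that $z=0$ on $I\times B_0$. Let $I'=(t_0-l,t_0+l)\Subset I$. We use the classical Carleman estimates \cite{FI96,LL12} in the following form. There is a positive, strictly increasing function $\alpha$ such that, with $\Theta=\alpha(|x-x_0|)/(l^2-(t-t_0)^2)$ and for all large $s$,
\[
s\iint_{I'\times B_2}e^{-2s\Theta}|\nabla v|^2\le C\iint_{I'\times B_2}e^{-2s\Theta}|\mathcal{P}v|^2,\qquad \mathcal{P}=\partial_t+\nu\Delta\ \text{ or }\ \mathcal{P}=\Delta .
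\]
Here $v\in L^2_tH^2$ is any function with $\mathcal{P}v\in L^2$ that vanishes in $B_0$ and near $\partial B_2$. (If $B_2$ has radius $\rho_2$, one takes $\alpha(\rho)=e^{2\lambda\rho_2^2}-e^{\lambda(\rho_2^2-\rho^2)}$ with $\lambda$ large.)

Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Apply the parabolic estimate to $\chi\omega$ and the elliptic one to $\chi z$, and add. By \eqref{ineqs}, the contribution of $B_1$ to the right side is absorbed for large $s$. Outside $B_1$ we have $\Theta\ge\Theta_1$, where $\Theta_1$ is the value of $\Theta$ on $\{t_0\}\times\partial B_1$. Hence
\[
\iint e^{-2s(\Theta-\Theta_1)}|\nabla(\chi z)|^2\le C/s ,
\]
and $\nabla z=0$ on $\{\Theta<\Theta_1\}$. The time slices of this set are discs centered at $x_0$, so $z=0$ on it. In particular $z(t_0)=0$ in $B_1$. Since $t_0\in I$ is arbitrary and $\Omega$ is connected, a chain of discs completes the proof.
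\end{proof}

\begin{lemma}\label{lem:dense}
{\rm(a)} The set $\{y_g(1):g\in\cG\}$ is dense in $H$.

{\rm(b)} If $Z$ is a closed subspace of $V$ and $y_g\in L^2(\frac12,1;Z)$ for all $g\in\cG$, then $Z=V$.
\end{lemma}
\begin{proof}
(a) Let $z(1)\in H$ be orthogonal to all $y_g(1)$, and take $\phi=0$. By \eqref{dual}, $z$ vanishes on $(\frac12,1)\times\Omega_0$. Lemma \ref{lem:uc} gives $z(1)=0$.

(b) Let $\phi_0\in V'$ vanish on $Z$. For $\frac12\le s<1$, let $z^s$ solve \eqref{adj} with $z^s(1)=0$ and $\phi=\mathbf{1}_{(s,1)}\phi_0$. By \eqref{dual}, $z^s$ vanishes on $(\frac12,1)\times\Omega_0$. For $s>\frac12$, Lemma \ref{lem:uc} on $(\frac12,s)$ gives $z^s(s)=0$. But $z^s=z^{1/2}$ on $[s,1]$. Hence $z^{1/2}$ vanishes identically, and $\phi_0=0$.
\end{proof}

Part (a) yields a feedback that uses finitely many components of the noise and works for all nearby Galerkin systems. Let $\cG_J=\operatorname{span}\{g_j\}_{j\le J}$.

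\begin{lemma}\label{lem:feedback}
There are an integer $J$, a number $\delta_1>0$ and a bounded Lipschitz map $\cR:L^2\times\cG\to\mathcal{L}(L^2,\cG_J)$, all independent of $\eps$, with the following property. Let $u,u'\in\cK$, $\eta\in\cN_1$ and $v=P_W(u'-u)$. If $\cE(W)\le\delta_1$ and $\|v\|\le\delta_1$, then
\begin{equation}\label{squeeze}
\|F_W(u',\eta-\cR(u,\eta)v)-F_W(u,\eta)\|\le\tfrac12\|v\| .
\end{equation}
\end{lemma}
\begin{proof}
Fix a point of $\cK\times\cN_1$. Since $F(\cB)$ is bounded in $V$, the derivative $D_uF:L^2\to H$ is compact. By Lemma \ref{lem:dense}(a), the orthogonal projections $\Pi_J$ onto $D_\eta F(\cG_J)$ converge strongly to the identity on $H$. So $\|D_uF-\Pi_JD_uF\|<\frac14$ for large $J$. Writing $\Pi_JD_uF=D_\eta F\,\cR$ with $\cR\in\mathcal{L}(L^2,\cG_J)$, we obtain
\[
\|D_uF-D_\eta F\,\cR\|<\tfrac14 .
\]
This persists, with the same $\cR$, near the chosen point. A finite Lipschitz partition of unity gives one $J$ and a map $\cR$ for which it holds on all of the compact set $\cK\times\cN_1$.

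Since $P_W(u+v)=P_Wu'$, we may replace $u'$ by $u+v$ in \eqref{squeeze}. By Taylor's formula, Lemma \ref{lem:smooth} and \eqref{C1}, the left side is then at most $(\frac14+C\delta_1^{1/2}+C\delta_1)\|v\|$. Take $\delta_1$ small.
\end{proof}

\subsection{Statistical Regimes}
Weak noise need not connect different attractors, so there may be several steady statistics. We need sets that separate them and that survive Galerkin approximation.

\begin{theorem}\label{thm:regimes}
There is an at most countable set $\cZ\subset(0,1)$, empty if $\bar f=0$, such that the following holds for $\eps\in(0,1)\setminus\cZ$. There are an integer $q$, a number $\delta_2>0$ and disjoint nonempty compact sets $U_1,\dots,U_N\subset\cK$, called regimes, with these properties.

{\rm(a)} If $\cE(W)\le\delta_2$, then $F_W^q(U_i\times\cN_\eps^q)\subset U_i$. For any $u_0\in L^2$, the sequence $w(kq)$ almost surely enters one of the $U_i$.

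{\rm(b)} For each $\rho>0$ there are a multiple $\tau$ of $q$, a number $c>0$ and points $\hat u_i$ such that
\[
\mathbb{P}\{\|F^\tau(u,\bet)-\hat u_i\|<\rho\}\ge c\qquad\text{for all }u\in U_i,\ 1\le i\le N.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: shadowing.} A $\delta$-chain of amplitude $\eps$ is a sequence $u_k\in\cK$ with $\|u_k-F(u_{k-1},\eta_k)\|\le\delta$ for some $\eta_k\in\cN_\eps$. It is an orbit if $\delta=0$. Put
\[
\varrho(s)=\min\Big\{\delta_1,\ \frac{s\,\min_{j\le J}a_j}{1+\sup\|\cR\|}\Big\}.
\]
Let $0\le\eps<\eps'\le1$. If $\eta\in\cN_\eps$ and $\|v\|\le\varrho(\eps'-\eps)$, then $\eta-\cR v\in\cN_{\eps'}$. Let $u_k$ be a $\delta$-chain of amplitude $\eps$, let $u_0'\in\cK$, and suppose that $\max\{\|u_0'-u_0\|,2\delta\}\le\varrho(\eps'-\eps)$. By induction, Lemma \ref{lem:feedback} with $W=V$ gives an orbit $u_k'$ of amplitude $\eps'$ such that
\begin{equation}\label{shadow}
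\|u_k'-u_k\|\le\tfrac12\|u_{k-1}'-u_{k-1}\|+\delta .
\end{equation}

\emph{Step 2: counting.} Call a nonempty compact set $A\subset\cK$ $(q,\eps)$-invariant if $F^q(A\times\cN_\eps^q)\subset A$. By Zorn's lemma, each such set contains a minimal one. Distinct minimal sets are disjoint, and a minimal set satisfies $F^q(A\times\cN_\eps^q)=A$.

Suppose that two minimal sets contain points at distance at most $\varrho(\eps)$. Apply Step 1 to the orbit of amplitude $0$ from one of these points. It shows that the two sets have distance zero, so they coincide. As $\cK$ is compact, the number $N_q(\eps)$ of $(q,\eps)$-minimal sets is therefore finite and bounded in $q$.

For $\eps<\eps'$, every $(q,\eps')$-minimal set contains a $(q,\eps)$-minimal set. Hence $N_q$ is nonincreasing. Let $\cZ$ be the set of points at which some $N_q$ is discontinuous; it is at most countable. If $\bar f=0$, every invariant set contains $0$, so $N_q\equiv1$ and $\cZ$ is empty.

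\emph{Step 3: proof of} (a). Let $\eps\notin\cZ$, and choose $q$ so that $N=N_q(\eps)$ is maximal. Choose $\eps'>\eps$ with $N_q(\eps')=N$. The $(q,\eps)$-minimal sets $A_1,\dots,A_N$ then lie in distinct $(q,\eps')$-minimal sets $A_1',\dots,A_N'$. Fix $\delta>0$ with $2\delta\le\varrho(\eps'-\eps)$ and $4\delta<\dist(A_i',A_j')$ for $i\ne j$.

Let $U_i$ be the closure of the set of all points $u_{kq}$, $k\ge0$, on $\delta$-chains of amplitude $\eps$ that start in $A_i$. By \eqref{shadow} with $u_0'=u_0$, the set $U_i$ lies within $2\delta$ of $A_i'$, so the $U_i$ are disjoint. If $\cE(W)\le\delta$, orbits of $F_W$ are $\delta$-chains, and so $F_W^q(U_i\times\cN_\eps^q)\subset U_i$. Every point of $A_i$ is the end of a $q$-step orbit from $A_i$. Hence $U_i$ contains the $\delta$-neighborhood of $A_i$ in $\cK$.

For $u\in\cK$, the closure of the set of all points $F^{kq}(u,\bet)$ is invariant, so it contains some $A_i$. Since $\ell$ has support $\cN_\eps$, for some $k$ the event $\dist(F^{kq}(u,\bet),\bigcup A_i)<\delta/2$ has positive probability. This probability is lower semicontinuous in $u$. By compactness, we can take $k\le k_0$ and the probability at least $c_0>0$, for all $u\in\cK$. By \eqref{C1}, if $\cE(W)\le\delta_2$ and $\delta_2\le\delta$ is small, then $F_W^{kq}(u,\bet)\in\bigcup U_i$ on the same event. The Markov property now gives (a).

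\emph{Step 4: proof of} (b). We may assume $\rho\le\varrho(\eps)$. By Birkhoff's recurrence theorem, the map $F^q(\cdot,0)$ has a recurrent point $\hat u_i$ in $A_i$. Choose a multiple $q'$ of $q$ with $\|F^{q'}(\hat u_i,0)-\hat u_i\|<\rho/2$, and let $B=\{u\in\cK:\|u-\hat u_i\|<\rho\}$. By Step 1, from every point of $B$ some orbit of amplitude $\eps$ returns to $B$ in $q'$ steps.

By the maximality of $N$, each $A_j$ contains exactly one $(q',\eps)$-minimal set, and there are no others. Let $A$ be the one in $A_i$, and write $\mathcal{T}A=F^q(A\times\cN_\eps^q)$. The set $\mathcal{T}A\subset A_i$ is $(q',\eps)$-invariant, so it contains $A$. Thus $A\subset\mathcal{T}A\subset\dots\subset\mathcal{T}^{q'/q}A\subset A$, and $A=A_i$. Consequently, every $(q',\eps)$-invariant subset of $U_i$ contains $A_i$.

It follows that each $u\in U_i$ can be steered into $B$ at some time $kq'$, and then at all later multiples of $q'$. The set of $u$ that can be steered into $B$ at a given time is open. By compactness, one time $\tau$ works for all $u\in U_i$ and, after taking a common multiple, for all $i$. The probability in (b) is then positive and lower semicontinuous on $U_i$, hence bounded below.
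\end{proof}

\subsection{Uniform Mixing}
From now on $\eps\notin\cZ$, and $U$ is one of the regimes.

\begin{theorem}\label{thm:contract}
There are a multiple $\tau$ of $q$ and numbers $\kappa<1$, $\rho_*>0$ and $0<\delta_3\le\delta_2$ with the following property. Let $\cE(W)\le\delta_3$, and put
\[
d_W(u,u')=\min\{1,\|P_W(u-u')\|/\rho_*\}.
\]
For $u,u'\in U$ there is a random pair $(\bet,\bet')$, with law depending measurably on $(u,u')$, such that $\bet$ and $\bet'$ both have law $\ell^{\otimes\tau}$ and
\begin{equation}\label{contract}
\E\,d_W\big(F_W^\tau(u,\bet),F_W^\tau(u',\bet')\big)\le\kappa\,d_W(u,u'),\qquad \E|\bet-\bet'|\le C\,d_W(u,u').
\end{equation}
\end{theorem}
\begin{proof}
We first couple a single step. Let $\cE(W)\le\delta_1$, let $u,u'\in\cK$, and let $v=P_W(u'-u)$ be small. Split $\eta=x+x^\perp$ with $x\in\cG_J$. Then $x$ is independent of $x^\perp$ and has a compactly supported Lipschitz density $\pi$. For fixed $x^\perp$, define
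\[
\Psi(x)=x-\cR(u,x+x^\perp)v .
\]
The supremum and the Lipschitz constant of $\Psi(x)-x$ are at most $C\|v\|$. So $\Psi$ is a bi-Lipschitz bijection of $\cG_J$ with $|\det D\Psi-1|\le C\|v\|$, and
\[
\int|\pi(x)-\pi(\Psi(x))\det D\Psi(x)|\,dx\le C_0\|v\| .
\]
By a change of variables, the left side is the $L^1$ distance between the densities of $\Psi(x)$ and $x$. The maximal coupling of these densities, which is measurable in all parameters, gives $x'$ with conditional density $\pi$ such that $x'=\Psi(x)$ with probability at least $1-C_0\|v\|$. Then $\eta'=x'+x^\perp$ has law $\ell$. We call the step successful if $x'=\Psi(x)$. In that case $\|\eta-\eta'\|_{\cG}\le C\|v\|$, and by \eqref{squeeze} the new states are at distance at most $\frac12\|v\|$.

Fix $\rho_*\le1/(8C_0)$ so small that this construction applies for $\|v\|\le\rho_*$. Take $\tau$ and $c$ from Theorem \ref{thm:regimes}(b) with $\rho=\rho_*/8$. By \eqref{C1}, choose $\delta_3\le\min\{\delta_1,\delta_2\}$ so that $\|F_W^\tau-F^\tau\|\le\rho$.

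If $d=d_W(u,u')<1$, repeat the one-step coupling $\tau$ times, using equal noises after the first failure. The probability of a failure is at most $2C_0\rho_*d\le d/4$. If there is none, the final value of $d_W$ is at most $d/2$ and $|\bet-\bet'|\le Cd$. Since the noise is bounded, \eqref{contract} holds with the factor $\frac34$.

If $d=1$, take $\bet$ and $\bet'$ independent. With probability at least $c^2$, both final states are within $2\rho$ of the same point, and then their $d_W$ distance is at most $\frac12$. Thus \eqref{contract} holds in both cases with $\kappa=\max\{\frac34,1-\frac12c^2\}$.
\end{proof}

\begin{corollary}\label{cor:erg}
Let $\cE(W)\le\delta_3$. The chain $w(k\tau)$ has a unique invariant probability measure $\mu_W$ on $U$. Let $\Phi$ be a Lipschitz map from $U\times\cN_\eps^{n\tau}$ to a Hilbert space, with mean $\bar\Phi$ under $\mu_W\otimes\ell^{\otimes n\tau}$. For any $u_0\in U$, the variables $\Phi_k=\Phi(w(k\tau),\eta_{k\tau+1},\dots,\eta_{(k+n)\tau})$ satisfy
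\[
\E\Big\|\frac1M\sum_{k=1}^M\Phi_k-\bar\Phi\Big\|^2\le\frac{C_\Phi}{M},\qquad \frac1M\sum_{k=1}^M\Phi_k\to\bar\Phi\quad\text{almost surely}.
\]
The constant depends on $\Phi$ only through $n$, its supremum and its Lipschitz constant.
\end{corollary}
\begin{proof}
An invariant measure exists because $U$ is compact and $F_W$ is continuous. On $W\cap\cK$ we have $\|u-u'\|\le Cd_W(u,u')$. Iterating \eqref{contract} therefore couples any two chains so that their expected distance at time $k\tau$ is at most $C\kappa^k$. This gives uniqueness. It also shows that the conditional mean of $\Phi_k-\bar\Phi$, given the past up to time $j\tau$, has norm at most $C_\Phi\kappa^{k-j}$ for $k>j$. Hence $|\E(\Phi_j-\bar\Phi,\Phi_k-\bar\Phi)|\le C_\Phi\kappa^{|k-j|}$, and the first claim follows. It implies almost sure convergence along the perfect squares. As $\Phi$ is bounded, the whole sequence converges.
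\end{proof}

By Lemma \ref{lem:conv}, $\cE(V_h)\le\delta_3$ for small $h$. We then write $\mu_h=\mu_{V_h}$, start the FOM from $u_0$ with law $\mu_h$, and define
\begin{equation}\label{mean}
\langle\,\cdot\,\rangle=\frac1\tau\,\E\int_0^\tau(\,\cdot\,)\,dt .
\end{equation}
This solution has the same law on every interval $I_k=(k\tau,(k+1)\tau)$. Since $\mu_h$ is invariant, it is almost surely the continuation of a solution started in $U$ at time $-\tau$. So the bounds of Section \ref{sec:prelim} that require $t\ge1$ hold for it from $t=0$ on.

\section{Error Analysis}\label{sec:error}
Theorem \ref{thm:contract} needs $\cE(X_r)$ to be small, which is a statement about all initial data. The truncation error concerns only the states that the flow visits. The next theorem shows that the second kind of accuracy forces the first.

\begin{theorem}\label{thm:complete}
For every $\delta>0$ there are $h_\delta,\Lambda^\delta>0$ such that
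\[
0\le h\le h_\delta,\quad W\subset V_h,\quad \big\langle\dist_X(u_h,W)^2\big\rangle^{1/2}\le\Lambda^\delta\quad\Longrightarrow\quad\cE(W)\le\delta
\]
for every admissible $W$.
\end{theorem}
\begin{proof}
Otherwise there are $h_n\to0$ and $W_n\subset V_{h_n}$ with $\cE(W_n)>\delta$ and
\begin{equation}\label{small}
\E\int_0^1\dist_X(u_{h_n}(t),W_n)^2dt\to0 .
\end{equation}
Since $\cK$ is compact, we may assume that $\mu_{h_n}$ converges weakly to some $\mu$. We show that $W_n\to V$, which contradicts Lemma \ref{lem:conv}. Condition (ii) is inherited from $V_{h_n}$. Condition (i) says that the closed subspace
\[
Z=\{v\in V:\ \dist_X(v,W_n)\to0\}
\]
is all of $V$.

Fix $\hat u$ in the support of $\mu$. Let $\eta\in\cN_\eps$, and let $u^\eta$ be the NSE solution with data $(\hat u,\eta)$. Every open neighborhood $O$ of $(\hat u,\eta)$ satisfies $\liminf(\mu_{h_n}\otimes\ell)(O)>0$. By \eqref{small}, there are therefore data $(u_n,\eta_n)\to(\hat u,\eta)$ whose solutions $w_n$ in $V_{h_n}$ satisfy $\int_0^1\dist_X(w_n,W_n)^2dt\to0$. By Lemma \ref{lem:conv}, $w_n\to u^\eta$ in $L^2(\frac12,1;X)$, so
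\[
\int_{1/2}^1\dist_X(u^\eta(t),W_n)^2dt\to0 .
\]
The functions $t\mapsto\dist_X(u^\eta(t),W_n)$ are equicontinuous, since $u^\eta\in C([\frac12,1];X)$. Hence $u^\eta(t)\in Z$ for $\frac12\le t\le1$.

This holds for every $\eta\in\cN_\eps$, in particular for $\eta=sg_j$ with $|s|\le\eps a_j$. Differentiating at $s=0$ gives $y_{g_j}\in L^2(\frac12,1;Z)$, where the linearization is taken at $(\hat u,0)$. By linearity and continuity, the same holds for $y_g$ with any $g\in\cG$. Lemma \ref{lem:dense}(b) gives $Z=V$.
\end{proof}

Let $h_0$ and $\Lambda_*$ be the thresholds given by Theorem \ref{thm:complete} for $\delta=\delta_3$. We take $h_0$ so small that also $\cE(V_h)\le\delta_3$ for $h\le h_0$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold with $\eps\notin\cZ$, let $U$ be a regime, and let $0\le h\le h_0$. Let $X_r\subset V_h$ and $Q_m\subset Q_h$ be any finite-dimensional spaces, with truncation errors \eqref{tails}. On one probability space there are an initial velocity $u_0$ with law $\mu_h$ and two forces $f,f'$, each satisfying Assumption \ref{ass} and each independent of $u_0$, such that the following holds. The FOM \eqref{fom} with $u_h(0)=u_0$, and the ROM \eqref{rom}, \eqref{mer} with $u_r(0)=P_ru_0$, satisfy
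\begin{align}
\sup_{t\ge0}\ \E\Big[\|\nabla(u_h-u_r)\|_{(t,t+1)}+\|f-f'\|_{(t,t+1)}\Big]&\le C\Lambda_0,\label{mainu}\\
\sup_{t\ge2}\ \E\Big[\|p_h-p_m\|_{(t,t+1)}+\|\partial_t(u_h-u_r)\|_{(t,t+1)}\Big]&\le C(\Lambda_1+\Sigma).\label{mainp}
\end{align}
The constant is independent of $h$, $X_r$ and $Q_m$. For POD spaces, the right sides are given by \eqref{singler}.
\end{theorem}
\begin{proof}
If $\Lambda_0>\Lambda_*$, take $f'=f$. The left sides are bounded by Lemmas \ref{lem:apriori} and \ref{lem:pressure}, so both estimates hold. Assume now that $\Lambda_0\le\Lambda_*$, and put $W=X_r$. By Theorem \ref{thm:complete}, $\cE(W)\le\delta_3$.

We construct the forces one interval $I_k$ at a time. Put $x_0=x_0'=u_0$. Given the past and the states $x_k,x_k'\in U$, draw $(\bet_k,\bet_k')$ from the coupling that Theorem \ref{thm:contract} provides for the space $W$ and the pair $(x_k,x_k')$. On $I_k$, drive the FOM with $\bet_k$ and the ROM with $\bet_k'$, so that
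\[
x_{k+1}=F_{V_h}^\tau(x_k,\bet_k),\qquad x_{k+1}'=F_W^\tau(x_k',\bet_k').
\]
Both states remain in $U$, by Theorem \ref{thm:regimes}(a). Given the past, each of $\bet_k$ and $\bet_k'$ has law $\ell^{\otimes\tau}$. Hence each of $f$ and $f'$ has the required law and is independent of $u_0$.

Let $\theta=u_h-P_ru_h$. Let $\tilde w$ be the ROM solution on $I_k$ that starts from $P_rx_k$ and is driven by $\bet_k$. By Lemma \ref{lem:finite}(a) and the stationarity of the FOM,
\begin{equation}\label{consist}
\E\,\tn{P_ru_h-\tilde w}_{I_k}\le C\,\E\|\nabla\theta\|_{I_k}\le C\Lambda_0 .
\end{equation}
Put $D_k=\E\,d_W(x_k,x_k')$. The final value of $\tilde w$ is $F_W^\tau(x_k,\bet_k)$. The triangle inequality, \eqref{consist} and \eqref{contract} therefore give
\begin{align*}
D_{k+1}&\le\E\,d_W\big(x_{k+1},F_W^\tau(x_k,\bet_k)\big)+\E\,d_W\big(F_W^\tau(x_k,\bet_k),F_W^\tau(x_k',\bet_k')\big)\\
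&\le C\Lambda_0+\kappa D_k .
\end{align*}
Since $D_0=0$, we obtain $D_k\le C\Lambda_0/(1-\kappa)$ for all $k$. By \eqref{contract}, also $\E|\bet_k-\bet_k'|\le C\Lambda_0$.

By \eqref{lip}, $\tn{\tilde w-u_r}_{I_k}\le C\big(d_W(x_k,x_k')+|\bet_k-\bet_k'|\big)$. Combining this with \eqref{consist}, we see that $y=P_ru_h-u_r$ satisfies
\begin{equation}\label{blocks}
\E\Big[\tn{y}_{I_k}+\|\nabla\theta\|_{I_k}+\|f-f'\|_{H^1(I_k;L^2)}\Big]\le C\Lambda_0\qquad\text{for all }k\ge0 .
\end{equation}
An interval of length at most two meets at most three of the $I_k$. Since $u_h-u_r=y+\theta$, \eqref{mainu} follows.

Stationarity also gives $\E\|\nabla\theta_t\|_{I_k}\le C\Lambda_1$ and $\E\|p_h-\chi_mp_h\|_{I_k}\le C\Sigma$. Lemma \ref{lem:finite}(b) and \eqref{blocks} then yield $\E\|\partial_t(u_h-u_r)\|_{(t,t+1)}\le C\Lambda_1$ for $t\ge2$. Inserting these bounds into Lemma \ref{lem:pressure} gives \eqref{mainp}.
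\end{proof}

The pairing of $f$ with $f'$ is a device of the proof and never has to be computed. The next corollary concerns two ordinary simulations. Let $Y_h=(u_h,\partial_tu_h,p_h,f)$ and $Y_r=(u_r,\partial_tu_r,p_m,f')$. For initial data in $\cK$ and $t\ge1$, both lie in a fixed ball of $X\times L^2\times L^2\times L^2$. For a real function $\Phi$ of two points of this ball and a lag $s\ge0$, put
\[
\overline{\Phi}_h=\lim_{T\to\infty}\frac1T\int_2^T\Phi(Y_h(t),Y_h(t+s))\,dt,\qquad \overline p_h=\lim_{T\to\infty}\frac1T\int_2^Tp_h\,dt,
\]
and define $\overline\Phi_r$ and $\overline p_m$ in the same way.

\begin{corollary}\label{cor:avg}
In the setting of Theorem \ref{thm:main}, let $\Lambda_0\le\Lambda_*$. Start the FOM and the ROM from any two initial data in $U$, and drive them by any two forces that satisfy Assumption \ref{ass}, for instance equal or independent ones. If $\Phi$ has Lipschitz constant $L_\Phi$, then almost surely the limits above exist and
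\[
|\overline\Phi_h-\overline\Phi_r|\le CL_\Phi(\Lambda_1+\Sigma),\qquad\|\overline p_h-\overline p_m\|\le C(\Lambda_0+\Sigma).
\]
If $\Phi$ depends only on the velocity, then $|\overline\Phi_h-\overline\Phi_r|\le CL_\Phi\Lambda_0$. The constant is independent of $s$.
\end{corollary}
\begin{proof}
By \eqref{lip}, \eqref{lipt} and Lemma \ref{lem:pressure}, the integral of $\Phi$ or of the pressure over $I_{k+2}$ is a Lipschitz function of the state at time $k\tau$ and of finitely many later noises. By Corollary \ref{cor:erg}, the limits exist almost surely and are constants that do not depend on the initial data in $U$. We may therefore compute them as limits of expectations for the pair constructed in Theorem \ref{thm:main}. The bounds for $\Phi$ then follow from \eqref{mainu} and \eqref{mainp}. For the mean pressure use Lemma \ref{lem:pressure} and \eqref{mainu}, and note that $\frac1T\int_2^TLe_t\,dt=\frac1TL(e(T)-e(2))\to0$.
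\end{proof}

\begin{remark}
In volume form \cite{J04}, the lift and drag are multiples of
\[
(u_t,v)+\nu(\nabla u,\nabla v)+(u\cdot\nabla u,v)-(p,\nabla\cdot v)-(f,v)
\]
for fixed $v\in H^1(\Omega)^2$. This expression is Lipschitz on bounded sets. Corollary \ref{cor:avg} thus covers the means, moments and time correlations of lift and drag, as well as the mean energy and dissipation.
\end{remark}

It remains to pass from the mean $\langle\cdot\rangle$ to a finite record. Run the FOM from any point of $U$, and let $\hat\Lambda_\gamma$ and $\hat\Sigma$ be given by \eqref{tails} with $\langle\cdot\rangle$ replaced by the time average over $(2,T+2)$, $T\ge1$. For the POD of this record, they are the computable sums \eqref{singler}. Let $\mathbb{S}_r$ be the stiffness matrix of an $L^2$-orthonormal basis of $X_r$.

\begin{proposition}\label{prop:record}
Let $h\le h_0$. There are random variables $Z_T$, with $\E Z_T\le CT^{-1/2}$ and $Z_T\to0$ almost surely, such that for all spaces $X_r$ and $Q_m$ simultaneously,
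\[
|\Lambda_\gamma^2-\hat\Lambda_\gamma^2|\le(1+\operatorname{tr}\mathbb{S}_r)Z_T,\qquad|\Sigma^2-\hat\Sigma^2|\le(1+\sqrt m)Z_T .
\]
\end{proposition}
\begin{proof}
As an operator on $X$, the projection $P_r$ has Hilbert-Schmidt norm at most $C(\operatorname{tr}\mathbb{S}_r)^{1/2}$. With adjoints and tensor products taken in $X$,
\[
\|\nabla(v-P_rv)\|^2=\|\nabla v\|^2+(P_r^*P_r-P_r-P_r^*,\,v\otimes v)_{\rm HS},
\]
and the operator on the right has Hilbert-Schmidt norm at most $C(1+\operatorname{tr}\mathbb{S}_r)$. Likewise, in $L^2$, $\|p-\chi_mp\|^2=\|p\|^2-(\chi_m,p\otimes p)_{\rm HS}$ with $\|\chi_m\|_{\rm HS}=\sqrt m$.

Consider the Hilbert space valued quantities $(\|\nabla v\|^2,v\otimes v)$ for $v=u_h$ and $v=\partial_tu_h$, and $(\|p_h\|^2,p_h\otimes p_h)$. They do not involve the reduced spaces. By Lemmas \ref{lem:apriori} and \ref{lem:pressure}, \eqref{lip} and \eqref{lipt}, their integrals over $I_{k+2}$ satisfy the hypotheses of Corollary \ref{cor:erg}, uniformly in $h$. Let $Z_T$ be $C$ times the sum of the distances between their time averages and their means. The incomplete intervals at the ends of the record contribute $O(1/T)$, and Corollary \ref{cor:erg} gives the stated properties of $Z_T$.
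\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:avg} hold for all reduced spaces with the same constants. They therefore apply, conditionally on the record, to the POD spaces computed from it and to all later simulations with new noise.

\section{Conclusion}\label{sec:concl}
For two-dimensional flows exposed to an arbitrarily weak and localized random force, with amplitude outside a countable set, the POD truncation error controls the long-time statistics of the Galerkin ROM and of its supremizer pressure. The bound is linear in the truncation error, it is uniform in time and in the discretization, and it holds beyond the training data at every viscosity. A closure model may reduce the number of modes required, but in this setting none is needed for convergence.

Several questions remain open. The constant $C$ and the threshold $\Lambda_*$ are not explicit, and their dependence on $\nu$ and $\eps$ determines how many modes are needed before the bound is informative. We do not know whether the exceptional set $\cZ$ can be nonempty. Bounds that are uniform in a time step, and a version for regular three-dimensional flows, would require new forms of the estimates in Section \ref{sec:prelim}.

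\begin{thebibliography}{99}

\bibitem{A00} V.~Ara\'ujo, \emph{Attractors and time averages for random maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 17 (2000), pp.~307--369.

\bibitem{BI24} F.~Ballarin and T.~Iliescu, \emph{A priori error bounds for POD-ROMs for fluids: a brief survey}, arXiv:2409.00621.

\bibitem{BMQR15} F.~Ballarin, A.~Manzoni, A.~Quarteroni, and G.~Rozza, \emph{Supremizer stabilization of POD-Galerkin approximation of parametrized steady incompressible Navier-Stokes equations}, Internat. J. Numer. Methods Engrg., 102 (2015), pp.~1136--1161.

\bibitem{BIY16} M.~Bellassoued, O.~Imanuvilov, and M.~Yamamoto, \emph{Carleman estimate for the Navier-Stokes equations and an application to a lateral Cauchy problem}, Inverse Problems, 32 (2016), 025001.

\bibitem{BIKL19} L.~C. Berselli, T.~Iliescu, B.~Koc, and R.~Lewandowski, \emph{Long-time Reynolds averaging of reduced order models for fluid flows: preliminary results}, arXiv:1901.04903.

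\bibitem{FL96} C.~Fabre and G.~Lebeau, \emph{Prolongement unique des solutions de l'\'equation de Stokes}, Comm. Partial Differential Equations, 21 (1996), pp.~573--596.

\bibitem{FI01} B.~F. Farrell and P.~J. Ioannou, \emph{Accurate low-dimensional approximation of the linear dynamics of fluid flow}, J. Atmos. Sci., 58 (2001), pp.~2771--2789.

\bibitem{FMPT18} L.~Fick, Y.~Maday, A.~T. Patera, and T.~Taddei, \emph{A stabilized POD model for turbulent flows over a range of Reynolds numbers: optimal parameter sampling and constrained projection}, J. Comput. Phys., 371 (2018), pp.~214--243.

\bibitem{FI96} A.~V. Fursikov and O.~Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GJKN23} B.~Garc\'ia-Archilla, V.~John, S.~Katz, and J.~Novo, \emph{POD-ROMs for incompressible flows including snapshots of the temporal derivative of the full order solution: error bounds for the pressure}, arXiv:2304.08313.

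\bibitem{GM23} N.~E. Glatt-Holtz and C.~F. Mondaini, \emph{Long-term accuracy of numerical approximations of SPDEs with the stochastic Navier-Stokes equations as a paradigm}, arXiv:2302.01461.

\bibitem{HM08} M.~Hairer and J.~C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier-Stokes equations}, Ann. Probab., 36 (2008), pp.~2050--2091.

\bibitem{HMS11} M.~Hairer, J.~C. Mattingly, and M.~Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields, 149 (2011), pp.~223--259.

\bibitem{HLB96} P.~Holmes, J.~L. Lumley, and G.~Berkooz, \emph{Turbulence, Coherent Structures, Dynamical Systems and Symmetry}, Cambridge University Press, 1996.

\bibitem{J04} V.~John, \emph{Reference values for drag and lift of a two-dimensional time-dependent flow around a cylinder}, Internat. J. Numer. Methods Fluids, 44 (2004), pp.~777--788.

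\bibitem{KS20} K.~Kean and M.~Schneier, \emph{Error analysis of supremizer pressure recovery for POD based reduced order models of the time-dependent Navier-Stokes equations}, SIAM J. Numer. Anal., 58 (2020), pp.~2235--2264; arXiv:1909.06022.

\bibitem{KRSSI21} B.~Koc, S.~Rubino, M.~Schneier, J.~Singler, and T.~Iliescu, \emph{On optimal pointwise in time error bounds and difference quotients for the proper orthogonal decomposition}, SIAM J. Numer. Anal., 59 (2021), pp.~2163--2196.

\bibitem{KNS20} S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal., 30 (2020), pp.~126--187.

\bibitem{KV02} K.~Kunisch and S.~Volkwein, \emph{Galerkin proper orthogonal decomposition methods for a general equation in fluid dynamics}, SIAM J. Numer. Anal., 40 (2002), pp.~492--515.

\bibitem{L69} O.~A. Ladyzhenskaya, \emph{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

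\bibitem{LL12} J.~Le~Rousseau and G.~Lebeau, \emph{On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations}, ESAIM Control Optim. Calc. Var., 18 (2012), pp.~712--747.

\bibitem{LXZ26} Z.~Liu, S.~Xiang, and Z.~Zhang, \emph{Exponential mixing for the stochastic Navier-Stokes equation with localized noise}, arXiv:2608.28964.

\bibitem{NAMTT03} B.~R. Noack, K.~Afanasiev, M.~Morzy\'nski, G.~Tadmor, and F.~Thiele, \emph{A hierarchy of low-dimensional models for the transient and post-transient cylinder wake}, J. Fluid Mech., 497 (2003), pp.~335--363.

\bibitem{NR21} J.~Novo and S.~Rubino, \emph{Error analysis of proper orthogonal decomposition stabilized methods for incompressible flows}, SIAM J. Numer. Anal., 59 (2021), pp.~334--369.

\bibitem{R00} D.~Rempfer, \emph{On low-dimensional Galerkin models for fluid flow}, Theor. Comput. Fluid Dyn., 14 (2000), pp.~75--88.

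\bibitem{RV07} G.~Rozza and K.~Veroy, \emph{On the stability of the reduced basis method for Stokes equations in parametrized domains}, Comput. Methods Appl. Mech. Engrg., 196 (2007), pp.~1244--1260.

\bibitem{Sh15} A.~Shirikyan, \emph{Control and mixing for 2D Navier-Stokes equations with space-time localised noise}, Ann. Sci. \'Ec. Norm. Sup\'er., 48 (2015), pp.~253--280.

\bibitem{S14} J.~R. Singler, \emph{New POD error expressions, error bounds, and asymptotic results for reduced order models of parabolic PDEs}, SIAM J. Numer. Anal., 52 (2014), pp.~852--876.

\bibitem{SK04} S.~Sirisup and G.~E. Karniadakis, \emph{A spectral viscosity method for correcting the long-term behavior of POD models}, J. Comput. Phys., 194 (2004), pp.~92--116.

\bibitem{T77} R.~Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{ZRSI19} C.~Zerfas, L.~G. Rebholz, M.~Schneier, and T.~Iliescu, \emph{Continuous data assimilation reduced order models of fluid flow}, Comput. Methods Appl. Mech. Engrg., 357 (2019), 112596.

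\bibitem{ZH07} H.~Zmarrou and A.~J. Homburg, \emph{Bifurcations of stationary measures of random diffeomorphisms}, Ergodic Theory Dynam. Systems, 27 (2007), pp.~1651--1692.

\end{thebibliography}
\end{document}
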